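# Engel sinks of coprime fixed points: a short proof by counting orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khukhro and Shumyatsky proved that if a soluble group $A$ acts coprimely on a finite group $G$, and the fixed points have Engel sinks of bounded size, then $F_{2\alpha(A)+2}(G)$ has bounded index. We give a short proof. Its core is a quantitative Baer theorem obtained from the orbit-counting lemma. As a by-product, we replace the Fitting height $4^{\alpha(A)}+4\alpha(A)+3$ in their rank analogue by $2\alpha(A)+4$.

## 1. Introduction

All groups are finite. We write $[x,y]=x^{-1}y^{-1}xy$, and $[x,{}_ny]=[x,y,\dots,y]$ with $y$ repeated $n$ times. A subset $\Sigma\subseteq G$ is a *left Engel sink* of $g\in G$ if, for each $x\in G$, it contains $[x,{}_ng]$ for all large $n$. It is a *right Engel sink* if the same holds for $[g,{}_nx]$. A **sink** means a sink of either kind.

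We write $S(G)$ for the soluble radical, $F(G)$ for the Fitting subgroup, and $F_k(G)$ for the terms of the Fitting series. The composition length of a soluble group $A$ is $\alpha(A)$.

**Theorem 1** (Khukhro and Shumyatsky [1, Theorem 1.1]). *Let $A$ be a soluble group of automorphisms of $G$ with $(|A|,|G|)=1$. Suppose that every element of $C_G(A)$ has a sink in $G$ of cardinality at most $m$. Then*

*(i) $|G:S(G)|$ is bounded in terms of $m$;*

*(ii) $|G:F_{2\alpha(A)+2}(G)|$ is bounded in terms of $|A|$ and $m$.*

In [1] the sinks are all left or all right. Here the side may depend on the element.

### The previous proof

The only earlier proof I know is that of [1]. Its main work is to bound $|C_{G/F(G)}(A)|$ for soluble $G$, in three stages.

1. The structure theorems for groups in which all elements have small left sinks [3] or small right sinks [4] bound the Fitting height of $C_G(A)$.
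2. Thompson's theorem [12] then bounds the Fitting height of $G$.
3. The fixed points are bounded in each Fitting factor above $F(G)$, using Gaschütz's theorems and a lemma on coprime action from [2].

The resulting bound depends on $m$ and $\alpha(A)$, and a theorem of Hartley and Isaacs gives (ii). Part (i) is quoted from [2, Proposition 3.2], which rests on a theorem of Guralnick and Tracey [11]. The recent paper [5] bounds the subgroup generated by the minimal left sink of a single element, but it uses [3], [11] and the classification of finite simple groups.

### What is new

We replace all three stages by the following statement, which involves no automorphisms.

**Proposition 2.** *Let $H$ be a subgroup of a soluble group $G$. If every element of $H$ has a sink in $G$ of cardinality at most $m$, then $|H:H\cap F(G)|$ divides $(m-1)!$.*

The proof counts orbits, using one abelian section of $G$ for each prime. It needs no induction and no bound on any Fitting height. For part (i), we observe that a classical subnormality theorem of Bartels can replace the Guralnick–Tracey theorem. The proof of Theorem 1 occupies Sections 2 and 3 and relies on no result of [1–5], [11] or [12].

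Proposition 2 also yields the other main results of [1] in a stronger form. The *rank* of a group is the least $r$ such that every subgroup can be generated by $r$ elements.

**Theorem 3.** *Let $A$ be a soluble group of automorphisms of $G$ with $(|A|,|G|)=1$. Suppose that every element of $C_G(A)$ has a sink in $G$ that is a subgroup of rank at most $r$. Then*

*(i) the rank of $G/S(G)$ is bounded in terms of $r$;*

*(ii) $|S(G):F_{2\alpha(A)+4}(G)|$ is bounded in terms of $|A|$ and $r$.*

Part (i) is [1, Theorem 1.2]. Part (ii) improves [1, Theorem 1.3], and hence [1, Corollary 1.4], where the height is $4^{\alpha(A)}+4\alpha(A)+3$. Theorem 3 is proved in Section 4 and is not used for Theorem 1.

### Results quoted for Theorem 1

- **Hartley–Isaacs** [6, Theorem A]. If a soluble group $A$ acts coprimely on a soluble group $X$, then $|X:F_{2\alpha(A)+1}(X)|$ is bounded in terms of $|A|$ and $|C_X(A)|$.
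- **Wang–Chen** [7]. If $A$ acts coprimely on $X$ and $|C_X(A)|$ is odd, then $X$ is soluble. This depends on the classification.
- **Brauer–Fowler** [8]. The order of a simple group is bounded in terms of the order of the centralizer of any one of its involutions.
- **Bartels** [9], [10, Section 9D]. The smallest subnormal subgroup of $X$ containing a subgroup $Y$ is generated by the subgroups $Z$ that are conjugate to $Y$ in $\langle Y,Z\rangle$. The Appendix proves the one case we need.

None of these concerns Engel sinks. The first two are also inputs to the earlier proof, and some input of this kind is unavoidable. Indeed, if $C_G(A)=1$, then Theorem 1 with $m=1$, applied to direct powers of $G$, shows that $G$ is soluble of Fitting height at most $2\alpha(A)+2$.

We also use three textbook facts (see [10]).

- **(a)** If $A$ acts coprimely on $G$ and $N$ is normal and $A$-invariant, then $C_{G/N}(A)=C_G(A)N/N$.
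- **(b)** If $Q$ acts coprimely on an abelian group $V$, then $V=[V,Q]\times C_V(Q)$.
- **(c)** The Fitting subgroup $R$ of a soluble group contains its own centralizer. An automorphism of $R$ of order coprime to $|R|$ that is trivial on $R/\Phi(R)$ is trivial.

Sinks pass to subgroups by intersection and to quotients by taking images. By (a), the hypotheses of Theorems 1 and 3 therefore pass to $S(G)$ and $G/S(G)$.

## 2. Proof of Proposition 2

The first lemma is a known observation (compare [4, Lemma 3.2]). It is the only place where we compute Engel commutators.

**Lemma 4.** *Let $\Sigma$ be a sink of $g\in G$. Let $N\trianglelefteq M\le G$ be normalized by $g$, with $V=M/N$ abelian of order coprime to $|g|$. Then the image of $\Sigma\cap M$ in $V$ contains $[V,g]$.*

*Proof.* By (b), the map $\delta:v\mapsto[v,g]$ is an automorphism of $[V,g]$. So $\delta^n$ is the identity on $[V,g]$ for arbitrarily large $n$.

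Let $v=xN\in[V,g]$. Both $[x,{}_ng]$ and $[g,{}_n\,gx^{-1}]$ lie in $M$ and have image $\delta^n(v)$. For the second commutator, note that $[g,gx^{-1}]=x^gx^{-1}$ and that $gx^{-1}$ acts on $V$ as $g$ does. One of the two commutators lies in $\Sigma$ for all large $n$. ∎

The second lemma is an explicit form of [2, Lemma 2.4]. Its proof borrows the polynomial trick from Blichfeldt's theorem on permutation groups (see [14]).

**Lemma 5.** *Let $Q$ be a group of automorphisms of a group $V$ with $(|Q|,|V|)=1$. If $|V:C_V(g)|\le m$ for all $g\in Q$, then $|Q|$ divides $(m-1)!$.*

*Proof.* For every $j\ge0$, the sum $\sum_{g\in Q}|C_V(g)|^j$ is $|Q|$ times the number of orbits of $Q$ on the Cartesian power $V^j$. Expanding the product below, we see that $|Q|$ divides
$$\sum_{g\in Q}\ \prod_{d=2}^{m}\bigl(d\,|C_V(g)|-|V|\bigr).$$
For $g\ne1$, the factor with $d=|V:C_V(g)|$ is zero. The sum therefore equals its term for $g=1$, namely $(m-1)!\,|V|^{m-1}$. Since $|Q|$ is coprime to $|V|$, the lemma follows. ∎

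*Proof of Proposition 2.* Fix a prime $q$ and put
$$R=F\bigl(G/O_q(G)\bigr),\qquad V=R/\Phi(R). \tag{1}$$
Then $R$ is a $q'$-group and $V$ is abelian. By (c), a $q$-element of $G/O_q(G)$ that centralizes $V$ centralizes $R$, hence lies in $R$, hence is trivial. Thus
$$C_G(V)/O_q(G)\ \text{ is a $q'$-group.} \tag{2}$$

Let $Q$ be a Sylow $q$-subgroup of $H$. By (2), the group $Q/(Q\cap O_q(G))$ acts faithfully on $V$. By Lemma 4, $|V:C_V(g)|=|[V,g]|\le m$ for all $g\in Q$. So $|Q:Q\cap O_q(G)|$ divides $(m-1)!$ by Lemma 5. This index is the $q$-part of $|H:H\cap F(G)|$, and $q$ was arbitrary. ∎

## 3. Proof of Theorem 1

**Lemma 6.** *Let $t$ be an involution in a non-abelian simple group $T$. Then $T$ is generated by the set $J$ of elements of odd order inverted by $t$.*

*Proof.* If $s$ is conjugate to $t$ in the dihedral group $\langle s,t\rangle$, then $ts$ has odd order, so $ts\in J$. Bartels' theorem gives $T=\langle t,J\rangle$. Hence $\langle J\rangle$ is a non-trivial normal subgroup of $T$. ∎

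*Proof of Theorem 1(i).* We may assume that $S(G)=1$ and $G\neq1$. The socle $N=T_1\times\dots\times T_n$ is then a product of non-abelian simple groups permuted by $A$, and $G$ embeds in $\operatorname{Aut}N$.

We choose an involution as in [2]. By Wang–Chen, the product of each $A$-orbit of factors contains an $A$-fixed involution. It projects non-trivially to every factor in that orbit. Multiplying over the orbits gives $t=t_1\cdots t_n\in C_G(A)$, where each $t_i\in T_i$ is an involution.

Let $\Sigma$ be any sink of $t$, and let $J_i$ be the set of elements of odd order in $T_i$ inverted by $t_i$. Lemma 4, applied to $V=\langle x\rangle$ for $x\in J_i$, and Lemma 6 give
$$J_i\subseteq\Sigma,\qquad \langle J_i\rangle=T_i\qquad(1\le i\le n). \tag{3}$$

Taking $|\Sigma|\le m$, we get $n\le m$. Also, $C_{T_i}(t_i)$ permutes the generating set $J_i$ faithfully, so it has order at most $m!$. By Brauer–Fowler, each $|T_i|$ is bounded in terms of $m$. Hence so are $|N|$ and $|G|$. ∎

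*Proof of Theorem 1(ii).* Since $F_k(G)=F_k(S(G))$ for all $k$, part (i) allows us to assume that $G$ is soluble. Proposition 2 with $H=C_G(A)$, together with (a), gives
$$|C_{G/F(G)}(A)|\le(m-1)!.$$
The Hartley–Isaacs theorem, applied to $G/F(G)$, now bounds $|G:F_{2\alpha(A)+2}(G)|$ in terms of $|A|$ and $m$. ∎

## 4. A by-product: sinks of bounded rank

*Proof of Theorem 3(i).* Assume that $S(G)=1$ and keep the notation of Section 3. By (3), $N$ has rank at most $r$. Since $N$ contains the elementary abelian group $\langle t_1,\dots,t_n\rangle$, we have $n\le r$.

A normal subgroup of index at most $n!$ in $G/N$ embeds in $\prod_i\operatorname{Out}T_i$. By the classification, the ranks of the outer automorphism groups of simple groups are bounded by an absolute constant [17]. So the rank of $G$ is bounded in terms of $r$. ∎

For part (ii) we quote three further results. In the first two, a soluble group $A$ acts coprimely on a soluble group $X$.

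- **Hartley–Isaacs** [6, Theorem B, for the trivial $A$-module]. Let $M$ be an irreducible $XA$-module over a field of characteristic not dividing $|A|$. If $C_M(A)\ne0$, then $\dim M\le c\,\dim C_M(A)$, where $c$ depends only on $A$.
- **Turull** [13]. The Fitting height $h$ satisfies $h(X)\le2\alpha(A)+h(C_X(A))$.
- **Mal'cev** (see [16, Chapter 3]). A completely reducible soluble linear group of degree $d$ has an abelian normal subgroup of index bounded in terms of $d$.

The strategy of bounding the chief factors that contain fixed points, and then centralizing them, comes from Hartley and Isaacs [6] and from Khukhro and Mazurov [15].

*Proof of Theorem 3(ii).* We may assume that $G$ is soluble. "Bounded" means bounded in terms of $|A|$ and $r$. Put $C=C_G(A)$, and fix a chief series of $GA$ passing through $F(G)$ and $G$. Let $\mathcal M$ be the set of its factors $M$ between $F(G)$ and $G$ on which $A$ has a non-trivial fixed point.

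**Step 1: every $M\in\mathcal M$ has bounded dimension.** Suppose that $M$ is a $q$-group. Let $Q$ be a Sylow $q$-subgroup of $C$, and let $V$ be as in (1). Then $C_G(V)=\bigcap_W C_G(W)$, where $W$ runs over the Sylow subgroups of $V$, all of which are elementary abelian.

By (2) and the Jordan–Hölder theorem, $M$ is $GA$-isomorphic to a chief factor of $GA$ between $C_G(W)$ and $G$, for some $W$. By (a), $C_M(A)$ is then isomorphic to a section of $C/C_C(W)$. Being a $q$-group, it is isomorphic to a section of $Q/C_Q(W)$.

Let $\chi$ be the Brauer character of $Q$ on $[W,Q]$. As the action is coprime, $\chi$ is an ordinary character with kernel $C_Q(W)$ and no trivial constituent. By Lemma 4, $\dim[W,g]\le r$ for $g\in Q$, so $g$ has at most $r$ eigenvalues different from $1$, counted with multiplicity. The usual averaging argument gives
$$0=\sum_{g\in Q}\operatorname{Re}\chi(g)\ge|Q|\,(\chi(1)-2r).$$

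So the $q$-group $Q/C_Q(W)$ embeds in $\mathrm{GL}_{2r}(\mathbb C)$. It is monomial, so it is an extension of an abelian group of rank at most $2r$ by a subgroup of $\mathrm{Sym}(2r)$. This bounds $\dim C_M(A)$, and [6, Theorem B] bounds $\dim M$.

**Step 2: a subgroup of bounded index.** For $M\in\mathcal M$ and $i=0,1,2$, let $K_i(M)$ be the preimage in $G$ of $F_i(G/C_G(M))$. Thus $K_0(M)=C_G(M)$. By Step 1 and the theorems of Clifford and Mal'cev, $|G:K_1(M)|$ is bounded.

Put $K_i=\bigcap_{M\in\mathcal M}K_i(M)$, where an empty intersection means $G$. These subgroups are normal in $GA$ and contain $F(G)$. The Fitting subgroup of a subdirect product is the intersection of the preimages of the Fitting subgroups of the factors. Hence
$$K_{i+1}/K_i=F(G/K_i)\qquad(i=0,1).$$

The group $G/K_1$ has bounded exponent $e$, so its subgroups of rank at most $r$ have bounded order. (In a Sylow subgroup of such a subgroup, a maximal normal abelian subgroup is self-centralizing and has order at most $e^r$.) Proposition 2, applied to $CK_1/K_1\le G/K_1$, shows that $|C:C\cap K_2|$ is bounded.

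Consequently there is an intersection $L$ of boundedly many of the $K_2(M)$ such that $C\cap L=C\cap K_2$. The subgroup $L$ is normal in $GA$ and has bounded index in $G$.

**Step 3: the height of $L$.** Consider the series
$$1\le C\cap F(G)\le C\cap K_0\le C\cap K_1\le C\cap K_2=C_L(A).$$
Its first, third and fourth factors are nilpotent by construction.

For the second factor, intersect the chosen chief series with $C\cap K_0$. Each non-trivial factor obtained above $C\cap F(G)$ embeds in some $M\in\mathcal M$, and $K_0$ centralizes $M$. This gives a central series, so the second factor is nilpotent too.

Thus $h(C_L(A))\le4$, and Turull's theorem gives $L\le F_{2\alpha(A)+4}(G)$. ∎

The question in [1] of whether the bound in Theorem 1(ii) can be made independent of $|A|$ is not settled here.

## Appendix. The case of Bartels' theorem used in Lemma 6

For completeness we specialize Bartels' argument, as presented in [10], to involutions. Let $D$ be a conjugacy class of involutions in a group $X$. Join two elements of $D$ when their product has odd order, that is, when they are conjugate in the subgroup they generate. Then $X$ permutes the connected components of this graph transitively.

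**Claim.** *Every Sylow $2$-subgroup of $X$ meets every component.*

*Proof.* Let $X$ be a minimal counterexample. By Sylow conjugacy, no $2$-subgroup meets all components. For $Y\le X$, let $\kappa(Y)$ be the set of components that meet $Y$. If $Y<X$ and $P$ is a Sylow $2$-subgroup of $Y$, then $\kappa(Y)=\kappa(P)$ by minimality. So no proper subgroup meets all components.

Let $M$ be a maximal subgroup meeting $D$, and let $P$ be a Sylow $2$-subgroup of $M$. By transitivity, the setwise stabilizer of $\kappa(P)=\kappa(M)$ is a proper subgroup, so it equals $M$. Thus $P$ determines $M$. Also $N_X(P)\le M$, so $P$ is a Sylow subgroup of $X$.

We show by downward induction on $|Q|$ that each $2$-subgroup $Q$ meeting $D$ lies in a unique maximal subgroup. Since $D\not\subseteq Q$, the subgroup $Q$ is not normal, so $N_X(Q)$ lies in a maximal subgroup $M_0$. Let $M\ge Q$ be any maximal subgroup, with Sylow $2$-subgroup $P\ge Q$.

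- If $P=Q$, then $P$ is also a Sylow subgroup of $M_0$, so $M=M_0$.
- Otherwise $Q<N_P(Q)\le M\cap M_0$, and $M=M_0$ by induction.

In particular, an element $t\in D$ lies in a unique maximal subgroup $M$. Choose $s$ in a component that does not meet $M$. Then $\langle s,t\rangle=X$, so $s$ and $t$ are conjugate in $\langle s,t\rangle$. They are therefore joined, a contradiction. ∎

Now let $X=T$, $t$ and $J$ be as in Lemma 6, and let $D=t^T$. By the Claim, the centre of a Sylow $2$-subgroup fixes every component. Since $T$ is simple, $T$ fixes every component, so the graph is connected.

Put $Y=\langle t,J\rangle$. Every neighbour of $t$ lies in $tJ$ and is conjugate to $t$ in $Y$. So the class $t^Y$ is closed under taking neighbours. Hence $D=t^Y\subseteq Y$, and $T=\langle t,J\rangle$, as used in Lemma 6.
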